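\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{maincorollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\ux}{\underline{x}}
\newcommand{\uy}{\underline{y}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\Cech}{\check{C}}

\begin{document}
\title[Tight closure of parameter ideals]{Local rings in which the length of $\fq^*/\fq$ is independent of the parameter ideal}
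\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a local ring of characteristic $p>0$ that is a homomorphic image of a Cohen-Macaulay ring. We determine exactly when $\ell(\fq^*/\fq)$ is the same for all parameter ideals $\fq$, with no assumption on the components or the nilpotents of $R$. The same classification holds in every characteristic for closures defined by big Cohen-Macaulay algebras.
\end{abstract}

\maketitle

\section{Introduction}
In what follows $(R,\fm,k)$ is a Noetherian local ring of dimension $d>0$ with nilradical $\fn$. A parameter ideal $\fq$ is an ideal generated by a full system of parameters, and the dimension of a prime $P$ means $\dim R/P$. The ring $R$ is generalized Cohen-Macaulay when $\ell(R/\fq)-e(\fq)$ is bounded, and Buchsbaum when this difference is constant.

In characteristic $p>0$ the length $\ell(\fq^*/\fq)$, where $\fq^*$ is the tight closure, plays a parallel role. Let $R$ be excellent and equidimensional. Goto and Nakamura \cite{GN02} showed that this length is bounded exactly when $R$ is $F$-rational on the punctured spectrum. Quy \cite{Q17} proved that it is constant if $R$ is in addition $F$-injective. Ma and Quy \cite{MQ22} then found a necessary and sufficient condition for \emph{unmixed} excellent rings: $\ell(\fq^*/\fq)$ is constant if and only if $e(\fq)-\ell(R/\fq^*)$ is constant, if and only if $\fm\fq^*\subseteq\fq$ for all $\fq$. A partial analogue for Frobenius closure, again for unmixed rings, is given in \cite{GMMQS26}.

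We remove the unmixedness hypothesis, weaken excellence, and remove the restriction on the characteristic. For the last purpose we use the closure $I^B=IB\cap R$ given by a product $B$ of big Cohen-Macaulay algebras, one for each component of $R$. We call $B$ a \emph{Cohen-Macaulay cover} (Definition \ref{cover}). Every complete local ring has such covers, and tight closure is a special case.

\begin{maintheorem}
Let $(R,\fm,k)$ be a local ring of characteristic $p>0$ that is a homomorphic image of a Cohen-Macaulay ring, for instance an excellent local ring. Then $\ell(\fq^*/\fq)$ is the same for all parameter ideals $\fq$ if and only if the following three conditions hold.
\begin{enumerate}
\item Every minimal prime of $R$ has dimension $1$ or $d$.
\item $\fm\fq^*\subseteq\fq+\fn$ for every parameter ideal $\fq$.
\item $\fq\cap\fn=0$ for every parameter ideal $\fq$.
\end{enumerate}
The same statement, with $\fq^B$ in place of $\fq^*$, holds for any local ring $R$ of any characteristic and any Cohen-Macaulay cover $B$ of $R$.
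\end{maintheorem}

We also describe these rings and compute the constant (Theorem \ref{full}). The reduced ring $R_{\red}$ is either Buchsbaum, or the fiber product over $k$ of a Buchsbaum ring and a one-dimensional ring. Outside the unmixed case the criterion $\fm\fq^*\subseteq\fq$ is neither sufficient nor necessary (Examples \ref{ex1} and \ref{ex2}). For tight closure, the hypothesis on $R$ cannot simply be deleted (Example \ref{ex3}). The theorem of Quy takes the following form.

\begin{maincorollary}
Let $R$ be an excellent $F$-injective local ring that is $F$-rational on the punctured spectrum. Then $\ell(\fq^*/\fq)$ is constant if and only if $R$ has no minimal prime of dimension strictly between $1$ and $d$.
\end{maincorollary}

The proofs in \cite{Q17,MQ22} depend on the Frobenius map. We use instead the Koszul spectral sequence of a truncation of $\mathbf{R}\Gamma_\fm(R)$. For tight closure this truncation was introduced by Bhatt, Ma and Schwede \cite{BMS18}, and it is central in \cite{MQ22}. Spectral sequences of this kind were applied to Buchsbaum modules by Miyazaki \cite{Mi93}. For earlier work on parameter ideals of non-equidimensional rings, see Singh \cite{Si98}.

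Section 2 sets up the closures and the truncated complex. Section 3 treats reduced equidimensional rings, and Section 4 the general case. Section 5 contains the proof of the Corollary, the classification for $e(\fq)-\ell(R/\fq^*)$, and the examples. Section 6 records what we leave open.

\section{Preliminary}

\subsection{Parameter ideals and local cohomology}
Let $\ux=x_1,\ldots,x_d$ be a system of parameters and $\fq=(\ux)$. There is a canonical map
$$R/\fq\to\varinjlim_t R/(x_1^t,\ldots,x_d^t)=H^d_\fm(R),$$
which changes only by a unit when the generators of $\fq$ are changed. For a submodule $N\subseteq H^d_\fm(R)$, define the ideal $\fq^N$ by letting $\fq^N/\fq$ be the preimage of $N$. For $N=0$ this is the limit closure $\fq^{\lim}$. The module $N$ is the union of the images of the ideals $(x_1^t,\ldots,x_d^t)^N$. Recall that $R$ is generalized Cohen-Macaulay if and only if $H^i_\fm(R)$ has finite length for all $i<d$.

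\begin{lemma}\label{finite}
Suppose that for some $n$ we have $\fm^n\fq^N\subseteq\fq$ for all parameter ideals $\fq$ contained in a fixed power of $\fm$. Then $R$ is generalized Cohen-Macaulay and $\ell(N)<\infty$.
\end{lemma}
\begin{proof}
Let $\ux$ be a system of parameters in that power, and let $zx_i\in(x_1,\ldots,x_{i-1})$. Put $\fq_t=(x_1,\ldots,x_{i-1},x_i^t,\ldots,x_d^t)$. The product of $z$ and all the generators of $\fq_t$ lies in $(x_1^2,\ldots,x_{i-1}^2)$, so $z\in\fq_t^{\lim}$. Hence $\fm^nz\subseteq\bigcap_t\fq_t=(x_1,\ldots,x_{i-1})$. Adding one $x_i$ at a time, the long exact sequences of Koszul homology show that $\fm^{2^dn}$ kills $H_j(\ux;R)$ for $j>0$. Apply this to the powers of $\ux$ and pass to the limit. We find that $\fm^{2^dn}$ kills $H^i_\fm(R)$ for $i<d$. Also $\fm^nN=0$. All these modules are Artinian, so they have finite length.
\end{proof}

Let $\Cech$ be the \v{C}ech complex of $R$ on a fixed system of parameters. Define the subcomplex $C_N$ by the exact sequence
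\begin{equation}\label{trunc}
0\to C_N\to\Cech\to(H^d_\fm(R)/N)[-d]\to0.
\end{equation}
Then $H^i(C_N)=H^i_\fm(R)$ for $i<d$, and $H^d(C_N)=N$. We write $K(\uy;-)$ for the Koszul cochain complex and $H^i(\uy;-)$ for its cohomology. If $G$ is a bounded complex of finite free modules with finite length homology, then $G\otimes\Cech\otimes M\to G\otimes M$ is a quasi-isomorphism for every module $M$.

\begin{lemma}\label{complex}
\begin{enumerate}
\item Let $\uy$ generate an $\fm$-primary ideal. Then $H^i(\uy;C_N)\cong H^i(\uy;R)$ for $i<d$, and $H^d(\uy;C_N)$ is the preimage of $N$ under the canonical map $H^d(\uy;R)\to H^d_\fm(R)$. In particular $H^d(\ux;C_N)\cong\fq^N/\fq$.
\item A bounded complex with finite length cohomology is isomorphic in $D(R)$ to a bounded complex killed by a power of $\fm$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Apply $K(\uy;-)$ to \eqref{trunc}. The third term has no cohomology in degrees less than $d$, and its cohomology in degree $d$ is a submodule of $H^d_\fm(R)/N$.

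(2) Applying $\mathbf{R}\Gamma_\fm$ and truncating, we may assume that the complex $(X,\partial)$ consists of $\fm$-torsion modules. By descending induction on $i$, choose a finitely generated $Y^i\subseteq X^i$ that contains cocycles generating $H^i(X)$ and satisfies $\partial Y^i=Y^{i+1}\cap\partial X^i$. Then $Y\to X$ is a quasi-isomorphism, and each $Y^i$ has finite length.
\end{proof}

\subsection{Tight closure and Cohen-Macaulay covers}
We write $\overline S$ for the normalization of a reduced ring $S$.

\begin{definition}\label{cover}
A \emph{Cohen-Macaulay cover} of $R$ is a product $B=\prod_{P\in\operatorname{Min}R}B_P$, where $B_P$ is an algebra over $\overline{R/P}$ such that
\begin{enumerate}
\item every system of parameters of $R/P$ is a regular sequence on $B_P$;
\item for every ideal $I$ of $R/P$, the contraction of $IB_P$ lies in the integral closure of $I$.
\end{enumerate}
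For an ideal $I$ of $R$, we denote the contraction of $IB$ by $I^B$.
\end{definition}

For a set $X$ of minimal primes put $R_X=R/\bigcap_{P\in X}P$. This ring has the cover $\prod_{P\in X}B_P$, and we write $I^B$ for its closure too. Membership in $I^B$ is tested modulo the minimal primes. Thus $\fn\subseteq I^B$, the ideal $I^B$ lies in the integral closure of $I$, and $\fm^B=\fm$. If $R$ is reduced then $I\overline R\cap R\subseteq I^B$. This is an equality in dimension one, where $I\overline R\cap R$ is the integral closure of $I$.

\begin{remark}
Let $R$ be complete, of any characteristic. Then we may take for $B_P$ any balanced big Cohen-Macaulay algebra over $\overline{R/P}$. Such algebras exist by \cite{HH92,A18}. They are solid, and solid closure is contained in integral closure \cite{Ho94}, which gives (2). The parameter ideals of $\widehat R$ are the extensions of those of $R$. So the Main Theorem also applies to any local ring when the closure is computed in its completion.
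\end{remark}

In characteristic $p$, recall that $z\in I^*$ if $cz^{p^e}\in I^{[p^e]}$ for some $c$ outside the minimal primes and all $e\gg0$. This too is tested modulo the minimal primes \cite{HH90}. Hochster \cite{Ho94} described tight closure in complete domains by big Cohen-Macaulay algebras. The construction below is a variant of one due to Gabber.

\begin{lemma}\label{gabber}
If $R$ has characteristic $p>0$ and is a homomorphic image of a Cohen-Macaulay ring, then $R$ has a Cohen-Macaulay cover with $I^B=I^*$ for all $I$.
\end{lemma}
\begin{proof}
Let $D=R/P$, of dimension $j$ and with fraction field $L$. Write $D=S/Q$ with $S$ Cohen-Macaulay local. Dividing by a maximal regular sequence in $Q$, we may assume that $Q$ is minimal and $\dim S=j$. Call an $S$-module negligible if an element outside $Q$ kills it. There is an exact sequence $0\to D\to S\to M\to0$, and $M$ has a finite filtration whose factors are negligible or isomorphic to $D$. For $i<j$, the module $H^i_\fm(D)$ is a quotient of $H^{i-1}_\fm(M)$, so it is negligible by induction on $i$. By a theorem of Schenzel \cite[Section 8.1]{BH98}, the product of the annihilators of these $H^i_\fm(D)$ kills $((x_1,\ldots,x_{r-1}):x_r)/(x_1,\ldots,x_{r-1})$ for every system of parameters of $D$ and every $r$. Fix $c\ne0$ in this product.

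Let $B_P$ be the ring of sequences $(a_e)_{e\ge0}$ in $L$ that have a common denominator in $D$, modulo the sequences that are eventually zero. For $u\in\overline D$ the ring $D[u]$ is finite over $D$, so $u\mapsto(u^{p^e})_e$ makes $B_P$ a $\overline D$-algebra. A sequence $(a_e)$ lies in $IB_P$ if and only if $c'a_e\in I^{[p^e]}$ for some $0\ne c'\in D$ and all $e\gg0$. Hence the contraction of $IB_P$ is $I^*$, which lies in the integral closure of $I$. In particular $\fm B_P\neq B_P$.

Finally, suppose $(a_e)x_r\in(x_1,\ldots,x_{r-1})B_P$. For a suitable $c'\neq0$ and $e\gg0$ we have $c'a_e\in D$ and $c'a_ex_r^{p^e}\in(x_1,\ldots,x_{r-1})^{[p^e]}$. Then $cc'a_e\in(x_1,\ldots,x_{r-1})^{[p^e]}$, so $(a_e)\in(x_1,\ldots,x_{r-1})B_P$.
\end{proof}

It therefore suffices to prove the Main Theorem for covers. For equidimensional $R$ put $0^B=\operatorname{Ker}(H^d_\fm(R)\to H^d_\fm(B))$.

\begin{lemma}\label{short}
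Let $R$ be equidimensional and $N=0^B$. Let $G\colon0\to G_d\to\cdots\to G_0=R\to0$ be a complex of finite free modules with finite length homology and $H_0(G)=R/I$. Then $H_i(G\otimes B)=0$ for $i>0$, and $H_0(G\otimes C_N)\cong I^B/I$. Moreover $\fq^B=\fq^N$ for every parameter ideal $\fq$.
\end{lemma}
\begin{proof}
We have $H^i_\fm(B)=0$ for $i\ne d$, so $G\otimes B\simeq G\otimes H^d_\fm(B)[-d]$. This gives the vanishing and an embedding $B/IB\subseteq G_d\otimes H^d_\fm(B)$. By \eqref{trunc}, $H_0(G\otimes C_N)$ is the kernel of $R/I\to G_d\otimes(H^d_\fm(R)/N)$. Since $H^d_\fm(R)/N$ embeds in $H^d_\fm(B)$, this is also the kernel of $R/I\to B/IB$. The last assertion is the case of a Koszul complex.
\end{proof}

For the cover of Lemma \ref{gabber}, $0^B$ is thus the union of the images of the modules $\fq^*/\fq$. When $R$ is excellent this is the usual module $0^*_{H^d_\fm(R)}$; see \cite[Section 2]{MQ22}.

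\section{Proof of the main theorem in the reduced equidimensional case}

Let $C$ be a bounded complex with finite length cohomology, and let $\uy=y_1,\ldots,y_n$ be a sequence in $\fm$. Write $K(\uy;C)=\Lambda\otimes C$, where $\Lambda$ is the exterior algebra on $e_1,\ldots,e_n$ and the Koszul differential is multiplication by $\sum y_ie_i$. Filtering by exterior degree gives a spectral sequence
$$E_1^{a,b}=\Lambda^a\otimes H^b(C)\Longrightarrow H^{a+b}(\uy;C),\qquad d_s\colon E_s^{a,b}\to E_s^{a+s,b-s+1}.$$
We call $\uy$ \emph{standard for $C$} if $d_s=0$ for all $s\ge1$. By Lemma \ref{complex}(2), every sequence in a high enough power of $\fm$ is standard for $C$. For a set $L$ of indices, $\uy_L$ is the corresponding subsequence and $e_L$ the corresponding monomial of $\Lambda$.

\begin{lemma}\label{ss}
\begin{enumerate}
\item $\uy$ is standard if and only if the projection $H^*(\uy;C)\to H^*(C)$ is surjective.
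\item If $\uy$ is standard and $(\ux)\subseteq(\uy)$, then $\ux$ is standard. Here $\ux$ may have any length.
\item If $\ux,y$ is standard, then $y$ kills $H^*(\ux;C)$. If $\ux$ is standard and $y$ kills $H^b(\ux;C)$, then $H^b(\ux,y;C)\to H^b(C)$ is surjective.
\item Suppose $\uy$ is not standard, and let $s$ be least with $d_s\ne0$. Then every subsequence with fewer than $s$ terms is standard. Moreover, there are $b$, $\eta\in H^b(C)$ and a set $J$ of $s$ indices with the following property. For every $L\supseteq J$, the maps $d_1,\ldots,d_{s-1}$ vanish for $\uy_L$, and the coefficient of $e_J$ in $d_s(\eta)$ is a nonzero element of $H^{b-s+1}(C)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Multiplication by $e_i$ anticommutes with the total differential, so every $d_s$ is $\Lambda$-linear up to sign. Hence, if $d_1,\ldots,d_{s-1}$ vanish, $d_s$ is determined by its values on $E_1^{0,*}=H^*(C)$. The image of the projection is $E_\infty^{0,*}$, and (1) follows.

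Writing the $x_i$ in terms of the $y_j$ gives a map $K(\uy;C)\to K(\ux;C)$ compatible with the projections to $C$. So (1) implies (2).

For (3), use the exact sequences
$$0\to H^{j-1}(\ux;C)/yH^{j-1}(\ux;C)\to H^j(\ux,y;C)\to(0:_{H^j(\ux;C)}y)\to0.$$
They give the second assertion at once. If $\ux,y$ is standard then so is $\ux$, and the total length of $H^*(\ux,y;C)$ is twice that of $H^*(\ux;C)$. This forces $y$ to act as zero.

For (4), choose $\eta\in H^b(C)$ with $d_s(\eta)\ne0$, and a monomial $e_J$ occurring in $d_s(\eta)$. For any $L$, the map $K(\uy;C)\to K(\uy_L;C)$ that kills the $e_i$ with $i\notin L$ is filtered and surjective on $E_1$. So $d_1,\ldots,d_{s-1}$ vanish for $\uy_L$, and its $d_s$ is induced by that of $\uy$. If $|L|<s$, the remaining differentials for $\uy_L$ have zero target.
\end{proof}

In the next two results $R$ is generalized Cohen-Macaulay of positive depth, $\ell(N)<\infty$, and $C=C_N$. Then $H^b(C)=0$ unless $1\le b\le d$. So in Lemma \ref{ss}(4) we have
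\begin{equation}\label{range}
s\le b\le d.
\end{equation}
Put
$$h(R,N)=\sum_{b=1}^d\binom db\ell(H^b(C))=\sum_{i=1}^{d-1}\binom di\ell(H^i_\fm(R))+\ell(N).$$

\begin{proposition}\label{bound}
For every parameter ideal $\fq=(\ux)$,
$$\ell(\fq^N/\fq)\le h(R,N)\quad\text{and}\quad e(\fq)-\ell(R/\fq^N)\le\sum_{b=1}^d\binom{d-1}{b-1}\ell(H^b(C)).$$
In each case equality holds if and only if $\ux$ is standard for $C$. In particular it holds for all $\fq$ in a high enough power of $\fm$.
\end{proposition}
\begin{proof}
Suppose $\ux$ is not standard, and take $s,b,\eta,J$ from Lemma \ref{ss}(4). By \eqref{range} there is a set $M$ of $d-b$ indices disjoint from $J$. Then $e_M\eta$ has total degree $d$ and $d_s(e_M\eta)\ne0$. So $\ux$ is standard if and only if no nonzero differential starts in total degree $d$.

The part of $E_1$ of total degree $d$ has length $h(R,N)$, and $H^d(\ux;C)\cong\fq^N/\fq$. This proves the statements about the first inequality. For the second, Serre's formula for $e(\fq)$ and Lemma \ref{complex}(1) give
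$$e(\fq)-\ell(R/\fq^N)=\sum_{j\le d}(-1)^{d-j}\ell(H^j(\ux;C)).$$
The same alternating sum, formed on $E_1$, is the stated bound. From $E_s$ to $E_{s+1}$ it drops by the length of the image under $d_s$ of the part of total degree $d$.
\end{proof}

\begin{theorem}\label{ideal}
For an $\fm$-primary ideal $\fa$ the following are equivalent.
\begin{enumerate}
\item $\ell(\fq^N/\fq)=h(R,N)$ for every parameter ideal $\fq\subseteq\fa$.
\item $\fa\fq^N\subseteq\fq$ for every parameter ideal $\fq\subseteq\fa$.
\item Some (equivalently, every) generating sequence $\uy$ of $\fa$ is standard for $C$. That is, the map $H^i(\uy;R)\to H^i_\fm(R)$ is surjective for $i<d$, and for $i=d$ its image contains $N$.
\end{enumerate}
\end{theorem}
\begin{proof}
The forms of (3) agree by Lemmas \ref{complex}(1) and \ref{ss}(1),(2). Assume (3). Every sequence in $\fa$ is then standard. So (1) follows from Proposition \ref{bound}, and (2) from Lemma \ref{ss}(3).

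Now assume that (3) fails. By prime avoidance, choose generators $\uy$ of $\fa$ any $d$ of which form a system of parameters. Take $s,b,\eta,J$ from Lemma \ref{ss}(4). Since $s\le d$, there is a set $L\supseteq J$ of $d$ indices. The system of parameters $\uy_L$ is not standard, so (1) fails.

Next pick $j\in J$ and let $\ux'=\uy_{J\setminus\{j\}}$. The sequence $\ux'$ is standard, while $\eta$ does not lift to $H^b(\uy_J;C)$. By Lemma \ref{ss}(3), $y_j$ does not kill $H^b(\ux';C)$. Replace $C$ by a complex killed by a power $\fm^t$. Extend $\ux'$ to a system of parameters $\ux$ by $d-s+1$ elements of $\fa\cap\fm^t$. These elements act as zero on $C$, so for $\fq=(\ux)$ we have
$$\fq^N/\fq\cong H^d(\ux;C)\cong\bigoplus_{i=0}^{d-s+1}H^{d-i}(\ux';C)^{\binom{d-s+1}{i}}.$$
By \eqref{range}, $H^b(\ux';C)$ is one of the summands. Hence $y_j\fq^N\not\subseteq\fq$, and (2) fails.
\end{proof}

Ma and Quy \cite[Section 4]{MQ22} proved the equality in (1) for tight closure and parameter ideals contained in the parameter test ideal. In positive depth, Theorem \ref{ideal} extends this and supplies a converse. For $N=0$, condition (3) is the surjectivity criterion of St\"uckrad and Trung \cite[Theorem 3.4]{Tr86}. In particular, $R$ is Buchsbaum if and only if $H^i(\fm;R)\to H^i_\fm(R)$ is surjective for all $i<d$.

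\begin{corollary}\label{equi}
Let $R$ be any local ring of positive depth, and $N$ any submodule of $H^d_\fm(R)$. The following are equivalent.
\begin{enumerate}
\item $\ell(\fq^N/\fq)$ is the same for all parameter ideals $\fq$.
\item $\fm\fq^N\subseteq\fq$ for all parameter ideals $\fq$.
\item $R$ is Buchsbaum and $N$ lies in the image of $H^d(\fm;R)\to H^d_\fm(R)$.
\end{enumerate}
When they hold, $\ell(\fq^N/\fq)=h(R,N)$.
\end{corollary}
\begin{proof}
Each condition implies that $R$ is generalized Cohen-Macaulay and $\ell(N)<\infty$; for (1) and (2) this is Lemma \ref{finite}. In (1) the constant must be $h(R,N)$, by Proposition \ref{bound}. Now apply Theorem \ref{ideal} with $\fa=\fm$.
\end{proof}

Taking $N=0^B$ and using Lemma \ref{short}, we obtain the Main Theorem for reduced equidimensional rings. We write $h(R)$ for $h(R,0^B)$.

\begin{remark}\label{dubois}
Let $R$ be reduced, equidimensional and essentially of finite type over a field of characteristic zero. Suppose $R$ is Du Bois and has rational singularities on the punctured spectrum. Let $\pi\colon W\to\operatorname{Spec}R$ be a resolution. By \cite[Main Theorem C]{BMS18}, the cone of $\pi_*\omega_W[d]\to\omega_R^\bullet$ is quasi-isomorphic to a complex of $k$-vector spaces. Its Matlis dual is $C_N$ for $N=\operatorname{Ker}(H^d_\fm(R)\to H^d_\fm(\mathbf{R}\pi_*\mathcal O_W))$. So every sequence in $\fm$ is standard for $C_N$, and $\ell(\fq^N/\fq)$ is constant. This is the characteristic zero counterpart of Quy's theorem.
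\end{remark}

\section{Proof of the main theorem for arbitrary local rings}

Fix a Cohen-Macaulay cover $B$ of $R$, and put $\lambda(\fq)=\ell(\fq^B/\fq)$. If $\lambda\le n$, then $\fm^n\fq^B\subseteq\fq$ for all $\fq$.

\begin{lemma}\label{conductor}
Let $R$ be reduced, and let $n\geq1$ satisfy $\fm^n\fq^B\subseteq\fq$ for all parameter ideals $\fq$. Let $X$ be a nonempty set of minimal primes.
\begin{enumerate}
\item $\fm^n\overline R\subseteq R$. In particular $\overline R/R$ has finite length.
\item For $t\gg0$, if $I\subseteq\fm^tR_X$ is an $\fm$-primary ideal of $R_X$ with at most $d$ generators, then $\fm^{2n}I^B\subseteq I$ and $I^B\subseteq\fm^nR_X$.
\item If the primes in $X$ have equal dimension, then $R_X$ is generalized Cohen-Macaulay and its module $0^B$ has finite length.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $z/x_1\in\overline R$, where $x_1\in\fm$ is a nonzerodivisor. Extend $x_1$ to a system of parameters. Since $z\in(x_1)^B$, we have $\fm^nz\subseteq\bigcap_t(x_1,x_2^t,\ldots,x_d^t)=(x_1)$. Thus $\fm^n\overline R\subseteq R$. As $\fm^n$ contains a nonzerodivisor, $\overline R$ is finite over $R$.

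(2) Let $Y$ be the complement of $X$, and let $t\ge n$. By (1), $\fm^nR_X\times\fm^nR_Y\subseteq R$. Pair $d$ generators of $I$ with $d$ elements of $\fm^nR_Y$ that generate an $\fm$-primary ideal. (If $Y$ is empty, omit this factor.) This gives a parameter ideal $\fq$ of $R$ with $\fq R_X=I$. For $z\in I^B$ we have $\fm^n(z,0)\subseteq\fq^B$, so $\fm^{2n}z\subseteq I$. Since $R_X$ has positive depth, the Artin-Rees lemma gives $\fm^tR_X:\fm^{2n}\subseteq\fm^nR_X$ for $t\gg0$.

(3) This follows from (2) and Lemmas \ref{finite} and \ref{short}.
\end{proof}

We first exclude components of intermediate dimension. On such a component a parameter ideal of $R$ can induce an ideal with a surplus generator, and this increases $\lambda$.

\begin{proposition}\label{middle}
Let $R$ be reduced. Suppose $\lambda$ is bounded, and is constant on the parameter ideals contained in some power of $\fm$. Then every minimal prime has dimension $1$ or $d$.
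\end{proposition}
\begin{proof}
Suppose a minimal prime $P_0$ has dimension $j$ with $1<j<d$. Let $n\ge1$ bound $\lambda$. Put $D_P=R/P$, $T=\prod_PD_P$ and $A=T/R$. By Lemma \ref{conductor}, $\fm^nT\subseteq R$ and $\ell(A)<\infty$. Fix $t\gg0$.

For each $P$, choose a sequence $\ux_P$ of $d$ elements of $\fm^tD_P$ generating an $\fm$-primary ideal $I_P$. Together these sequences form a sequence $\ux$ in $\fm^tT\subseteq\fm^{t-n}$. It generates a parameter ideal $\fq$ of $R$ with $\fq T=\prod I_P$. By Lemma \ref{conductor}(2), $\prod I_P^B\subseteq R$, so $\fq^B=\prod I_P^B$. The map $T^d\to\fq T$ given by $\ux$ induces a surjection $A^d\to\fq T/\fq$. Its kernel $Z$ is the image of the module of relations on $\ux$ over $T$. Therefore
\begin{equation}\label{deep}
\lambda(\fq)=\sum_P\ell(I_P^B/I_P)+\ell(A^d/Z).
\end{equation}

We compare two choices. Fix a system of parameters $\uy_P$ of $D_P$ in $\fm^tD_P$ for each $P$. Write $D=D_{P_0}$ and $\uy=\uy_{P_0}=y_1,\ldots,y_j$. In the first choice, every $\ux_P$ is $\uy_P$ followed by zeros. In the second choice we change only $\ux_{P_0}$, to
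$$y_1^2,\ y_1y_2,\ y_2^2,\ y_3,\ldots,y_j,\ 0,\ldots,0.$$
This has $j+1\le d$ nonzero entries. Let $I$ be the ideal they generate.

Let $G$ be the tensor product of the Hilbert-Burch complex $0\to D^2\to D^3\to D\to0$ of $(y_1,y_2)^2$ with the Koszul complex on $y_3,\ldots,y_j$. It has length $j$ and finite length homology, its differentials have entries in $(\uy)$, and $H_0(G)=D/I$. Its ranks are the coefficients of $(1+3u+2u^2)(1+u)^{j-2}$, so $\operatorname{rank}G_i\ge\binom ji$. Let $C$ be the complex $C_{0^B}$ of the ring $D$. By Lemmas \ref{conductor}(3) and \ref{complex}(2), we may assume that $\fm^t$ kills $C$. Lemma \ref{short} then gives
\begin{equation}\label{compare}
\ell(I^B/I)=\sum_i\operatorname{rank}(G_i)\,\ell(H^i(C))\ge\sum_i\binom ji\ell(H^i(C))=\ell((\uy)^B/(\uy)).
\end{equation}

We now compute $Z$. By Lemma \ref{short}, $G$ and the Koszul complexes on the $\uy_P$ become acyclic over the corresponding $B_P$. Hence, in both choices, any relation on the nonzero entries of $\ux_P$ has coefficients in $(\uy_P)^B\subseteq\fm^nD_P$. Such a relation maps to zero in $A^d$. So $Z=\bigoplus_{i=1}^dA_i$, where $A_i$ is the image in $A$ of the product of those $D_P$ for which the $i$-th entry of $\ux_P$ is zero.

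The two choices give the same $A_i$ for $i\ne j+1$. For $i=j+1$, the factor $D$ is present in the first choice and absent in the second. This makes $A_{j+1}$ strictly smaller. Otherwise the idempotent of $D$ would be congruent modulo $R$ to an element supported on the other components of dimension at most $j$. Then $R$ would contain an element that is $1$ modulo $P_0$ and $0$ modulo a prime of dimension $d$, which is impossible in a local ring.

By \eqref{deep} and \eqref{compare}, $\lambda$ is strictly larger for the second choice. Both parameter ideals lie in $\fm^{t-n}$, so this is a contradiction.
\end{proof}

In the next proposition $R$ is reduced, $d\ge2$, and the minimal primes have dimensions $1$ and $d$, both of which occur. Let $R'$ and $R''$ be the rings $R_X$ for the primes of dimension $d$ and of dimension $1$ respectively. Put $V=\overline{R''}$. This is a finite product of semilocal Dedekind domains, hence a principal ideal ring. We regard $R$ as a subring of $R'\times V$ and write $z=(z',z'')$, $\fm'=\fm R'$ and $\fq'=\fq R'$. The kernel $U=R\cap(0\times V)$ of $R\to R'$ is regarded as an $R$-submodule of $V$. We have
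$$\fq^B=\{z\in R\mid z'\in(\fq')^B,\ z''\in\fq V\}.$$

\begin{proposition}\label{curves}
The following are equivalent.
\begin{enumerate}
\item $\fm\fq^B\subseteq\fq$ for all parameter ideals $\fq$ of $R$.
\item $\fm V\subseteq U$, and $\fm'I^B\subseteq I$ for all parameter ideals $I$ of $R'$.
\end{enumerate}
When they hold, $R=R'\times_kR''$ and $\lambda(\fq)=h(R')+e(R'')$ for all $\fq$.

Moreover, if $\lambda$ is bounded, then $\lambda(\fq)\le h(R')+\ell(V/U)$ for all $\fq$. Equality holds for some $\fq$ in every power of $\fm$. If it holds for all $\fq$, then {\rm(2)} holds.
\end{proposition}
\begin{proof}
Suppose first that $\fm V\subseteq U$. Then $U=\fm V$ and $\fm=\fm'\times\fm V$, so $R=R'\times_kR''$. Every system of parameters of $R'$ lifts to one of $R$: pair it with $v,0,\ldots,0$, where $v\in\fm V$ is a nonzerodivisor of $V$.

(1)$\Rightarrow$(2). Lemma \ref{conductor}(1) gives $\fm V\subseteq U$. Lift $I$ to $\fq$. If $z'\in I^B$, then $(z',0)\in\fq^B$, so $\fm'z'\subseteq I$.

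(2)$\Rightarrow$(1). Let $\fq=(\ux)$, $z\in\fq^B$ and $c\in\fm$. Write $c'z'=\sum a_ix_i'$ with $a_i\in R'$, and $z'=\sum b_ix_i'$ with $b_i$ in the cover $B'$ of $R'$. The sequence $\ux'$ is regular on $B'$, so $a_i-c'b_i\in\fq'B'$. Hence $a_i\in(\fm')^B=\fm'$. Also $c''z''=\sum w_ix_i''$ with $w_i\in\fm V$. Thus $cz=\sum(a_i,w_i)x_i\in\fq$.

Now suppose that $\fm^nV\subseteq U$ for some $n$, as is the case under (2) or when $\lambda$ is bounded. Then $V$ is finite over $R$ and $\ell(V/U)<\infty$. Given $\fq=(\ux)$, let $Q\subseteq R$ be the preimage of $(\fq')^B$, and let $Q''\supseteq U$ be its image in $V$. Put $\lambda'(\fq')=\ell((\fq')^B/\fq')$. We have $\ell(Q/\fq)=\lambda'(\fq')+\ell(U/(\fq\cap U))$ and $Q/\fq^B\cong(Q''+\fq V)/\fq V$. Therefore
\begin{equation}\label{formula}
\begin{split}
\lambda(\fq)={}&\lambda'(\fq')+\ell\big(V/(Q''+\fq V)\big)\\
&-\ell\big((\fq\cap U)/\fq U\big)-\big[\ell(V/\fq V)-\ell(U/\fq U)\big].
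\end{split}
\end{equation}
The bracket is nonnegative. Indeed, $U$ and $V$ are one-dimensional Cohen-Macaulay modules and $\fq V$ is principal, so $e(\fq,U)=e(\fq,V)=\ell(V/\fq V)$. After enlarging the residue field, $\fq R''$ has a principal reduction $(x)$, and $\ell(U/\fq U)\le\ell(U/xU)=e(\fq,U)$. It follows that
\begin{equation}\label{ineq}
\lambda(\fq)\le\lambda'(\fq')+\ell(V/U),
\end{equation}
and that equality forces $\fq V\subseteq U$.

\smallskip
\noindent{\bf Claim.} Equality holds in \eqref{ineq} if $(\fq')^B\times0\subseteq R$, $\fq V\subseteq U$ and $\ell(U/\fq U)=\ell(V/\fq V)$.

The first condition gives $Q=((\fq')^B\times0)+U$, so $Q''+\fq V=U$. If $\sum a_ix_i\in U$ with $a_i\in R$, then $\sum a_i'x_i'=0$, so $a_i'\in(\fq')^B$. Hence $(0,a_i'')\in U$ and $\sum a_ix_i=\sum(0,a_i'')x_i\in\fq U$. Thus $\fq\cap U=\fq U$, and the Claim follows from \eqref{formula}.
\smallskip

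Under (2) the Claim applies to every $\fq$, because $U=\fm V$ is a free $V$-module of rank one. Together with Corollary \ref{equi} this gives $\lambda(\fq)=h(R')+\ell(V/\fm V)=h(R')+e(R'')$.

Finally let $\lambda$ be bounded. By Lemma \ref{conductor}(3) and Proposition \ref{bound}, $\lambda'\le h(R')$, so \eqref{ineq} gives the stated bound. For $t\gg0$, take a system of parameters $\ux'$ of $R'$ in $\fm^tR'$ and a nonzerodivisor $v$ of $V$ in $\fm^tV$. Put $x_1=(x_1',v)$ and $x_i=(x_i',0)$ for $i\ge2$. By Lemma \ref{conductor}, these elements generate a parameter ideal $\fq$ in as high a power of $\fm$ as we like, with $(\fq')^B\times0\subseteq R$ and $\fq V\subseteq U$. Also $\ell(U/vU)=\ell(V/vV)$ and $\lambda'(\fq')=h(R')$. By the Claim, $\fq$ attains the bound.

If every $\fq$ attains the bound, then $\fq V\subseteq U$ and $\lambda'(\fq')=h(R')$ for every $\fq$. The parameter ideals generate $\fm$, so $\fm V\subseteq U$. Every parameter ideal of $R'$ then lifts to $R$, so $\lambda'$ is constant. Corollary \ref{equi} gives (2).
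\end{proof}

The following statement, together with Lemma \ref{gabber}, contains the Main Theorem.

\begin{theorem}\label{full}
Let $B$ be a Cohen-Macaulay cover of a local ring $R$. Then $\ell(\fq^B/\fq)$ is constant if and only if every minimal prime has dimension $1$ or $d$, and $\fm\fq^B\subseteq\fq+\fn$ and $\fq\cap\fn=0$ for all parameter ideals $\fq$.

In this case the reduced $d$-dimensional part $R'$ of $R$ is Buchsbaum. Either $R_{\red}=R'$, or $R_{\red}=R'\times_kR''$ with $R''$ one-dimensional. The constant is
$$\ell(\fn)+\sum_{i=1}^{d-1}\binom di\ell(H^i_\fm(R'))+\ell\big(0^B_{H^d_\fm(R')}\big)+e(R''),$$
where the last term is omitted if $R_{\red}=R'$.
\end{theorem}
\begin{proof}
Let $\lambda_0$ be the function $\lambda$ of $R_{\red}$. Since $\fn\subseteq\fq^B$,
\begin{equation}\label{nil}
\lambda(\fq)=\lambda_0(\fq R_{\red})+\ell(\fn/(\fn\cap\fq)).
\end{equation}
If the three conditions hold, the last term is $\ell(\fn)$. Corollary \ref{equi} and Proposition \ref{curves} show that $\lambda_0$ is constant, and they give the structure and the formula.

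Conversely, let $\lambda$ be constant with value $c$. By \eqref{nil} and the Artin-Rees lemma, $\ell(\fn/\fm^t\fn)\le c$ for all $t$. So $\fn$ has finite length, and $\fn\cap\fq=0$ for all $\fq$ in a high power of $\fm$. Hence $\lambda_0$ is bounded, and equals $c-\ell(\fn)$ on the parameter ideals in a high power of $\fm$. By Proposition \ref{middle}, the minimal primes have dimension $1$ or $d$.

The maximum of $\lambda_0$ is attained in every power of $\fm$. This follows from Lemma \ref{conductor}(3) and Proposition \ref{bound} if $R$ is equidimensional, and from Proposition \ref{curves} otherwise. So this maximum is $c-\ell(\fn)$. Now \eqref{nil} forces $\lambda_0(\fq R_{\red})=c-\ell(\fn)$ and $\fn\cap\fq=0$ for every $\fq$. Corollary \ref{equi} or Proposition \ref{curves}, applied to $R_{\red}$, gives $\fm\fq^B\subseteq\fq+\fn$.
\end{proof}

\section{$F$-injective rings, multiplicities and examples}

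Recall that $R$ is $F$-injective if the Frobenius map $F$ is injective on every $H^i_\fm(R)$. Such a ring is reduced \cite[Lemma 3.11]{QS17}. The use of Frobenius in the next proof follows an idea of \cite{BMS18}.

\begin{proof}[Proof of the Corollary]
Excellent local rings are homomorphic images of Cohen-Macaulay rings \cite[Corollary 1.2]{K02}, so necessity follows from the Main Theorem. For sufficiency, the equidimensional case is \cite{Q17}. We may therefore use the setting of Proposition \ref{curves}, with the cover of Lemma \ref{gabber}. We verify condition (2) there.

The ring $R$ is normal on the punctured spectrum. So $\overline R/R$ has finite length, and it embeds in $H^1_\fm(R)$ compatibly with $F$. For $a\in\fm$ and $\eta\in\overline R/R$ we have $F^e(a\eta)=a^{p^e}F^e(\eta)=0$ for $e\gg0$, and hence $a\eta=0$. Thus $\fm V\subseteq U$ and $\fm=\fm'\times\fm V$. The sequence $0\to\fm\to R\to k\to0$ shows that $F$ is injective on each $H^i_\fm(\fm)$. So it is injective on the direct summand $H^i_\fm(\fm')$.

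The ring $R'$ is excellent, equidimensional and $F$-rational on the punctured spectrum. By \cite[Theorem 1.1]{GN02}, $\ell(I^*/I)$ is bounded on its parameter ideals. By Lemma \ref{finite}, $R'$ is generalized Cohen-Macaulay and $N=0^B\subseteq H^d_\fm(R')$ has finite length. Also $F(N)\subseteq N$, since $z\in I^*$ implies $z^p\in(I^{[p]})^*$.

Form $C_N$ for $R'$, and let $C'\subseteq C_N$ be the subcomplex obtained by replacing the term $R'$ in degree zero by $\fm'$. Its cohomology is $H^i_\fm(\fm')$ for $i<d$ and $N$ for $i=d$. Thus $F$ acts on $C'$ and is injective on $H^*(C')$. Moreover $H^*(C')\to H^*(C_N)$ is surjective.

Let $\uy$ generate $\fm'$. Then $F^e$ induces a filtered additive chain map $K(\uy;C')\to K(\uy^{p^e};C')$ that is injective on $E_1$. For $e\gg0$ all differentials $d_s$ of the target vanish. By induction on $s$, so do those of the source. Hence $\uy$ is standard for $C'$, and by Lemma \ref{ss}(1) it is standard for $C_N$. Theorem \ref{ideal} gives $\fm'I^*\subseteq I$ for all parameter ideals $I$ of $R'$.
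\end{proof}

We can also remove unmixedness from the other numerical condition of Ma and Quy. The answer is different from that in the Main Theorem.

\begin{theorem}\label{mult}
Let $R$ be a homomorphic image of a Cohen-Macaulay ring, with a Cohen-Macaulay cover $B$. Then $e(\fq)-\ell(R/\fq^B)$ is constant if and only if $R$ is equidimensional, $\dim\fn<d$, and $\fm\fq^B\subseteq\fq+\fn$ for all parameter ideals $\fq$.
\end{theorem}
\begin{proof}
Suppose $R$ is not equidimensional. Let $\fa$ be the intersection of the minimal primes of dimension $d$, and $\fb$ the intersection of the others. Put $j=\dim R/\fb$, so that $\dim R/(\fa+\fb)<j<d$. Choose $\ux=x_1,\ldots,x_{j-1}$ in $\fm$ such that the quotients of $R/\fa$, $R/\fb$ and $R/(\fa+\fb)$ by $(\ux)$ have dimensions $d-j+1$, $1$ and $0$. Then there are $u_j,\ldots,u_d\in\fb$ forming a system of parameters of $R/(\fa,\ux)$, and $v\in\fa$ that is a parameter of $R/(\fb,\ux)$. Consider the parameter ideals
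$$\fq_t=(\ux,\ u_j+v^t,\ u_{j+1},\ldots,u_d).$$
They have the same image in $R/\fa$, so $e(\fq_t)$ is independent of $t$. Modulo a one-dimensional prime containing $(\fb,\ux)$, the ideal $\fq_t^B$ lies in the integral closure of $(v^t)$. So $\ell(R/\fq_t^B)\ge t$, and the difference is unbounded.

Now let $R$ be equidimensional. The differences for $R$ and for $R_{\red}$ differ by the $d$-dimensional multiplicity $e(\fq,\fn)$. This is zero if $\dim\fn<d$ and unbounded otherwise. The difference for $R_{\red}$ is nonnegative, because $\fq^{\lim}\subseteq\fq^B$ and $e(\fq)\ge\ell(R/\fq^{\lim})$ in every local ring \cite[Lemma 2.3]{CHL99}. We may therefore assume that $R$ is reduced. Then $\widehat R$ is unmixed by \cite[Theorem 2.1.15]{BH98}.

If the difference is constant, then $e(\fq)-\ell(R/\fq^{\lim})$ and $\ell(\fq^B/\fq^{\lim})$ are both bounded. For a ring with unmixed completion, the first bound implies that $R$ is generalized Cohen-Macaulay \cite[Corollary 3.3]{CN03}. The second gives $\ell(0^B)<\infty$. If instead $\fm\fq^B\subseteq\fq$ for all $\fq$, the same two conclusions follow from Lemma \ref{finite}. Given these conclusions, Proposition \ref{bound} and Theorem \ref{ideal} show that each of the two conditions holds exactly when all systems of parameters are standard for $C_{0^B}$.
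\end{proof}

In the examples, $k$ has characteristic $p>0$.

\begin{example}\label{ex1}
Let $R=S_1\times_kS_2$, where $S_1$ and $S_2$ are power series rings over $k$ in $d$ and $j$ variables, with $1\le j<d$. This is a complete Stanley-Reisner ring, so it is $F$-injective. It is regular on the punctured spectrum. Here $\overline R=S_1\times S_2$ and $\fm\overline R=\fm$. So $\fq^*=\fq\overline R$ and $\fm\fq^*\subseteq\fq$ for all $\fq$.

As in the derivation of \eqref{deep}, $\fq\overline R/\fq$ is the quotient of $(\overline R/R)^d=k^d$ by the image of the relations on the generators of $\fq$. The relations over $S_1$ map to zero. Those over $S_2$ span a space of dimension $d-\mu(\fq S_2)$, where $\mu$ is the minimal number of generators. Hence
$$\ell(\fq^*/\fq)=\mu(\fq S_2).$$
For $j=1$ this is always $1$, although $R$ is not generalized Cohen-Macaulay. For $j\ge2$ it takes both values $j$ and $j+1$.
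\end{example}

\begin{example}\label{ex2}
Let $R=k[[a,b]]/\big((a,b)(b^2-a^3)\big)$. Then $\fn\cong k$ and $R_{\red}\cong k[[t^2,t^3]]$, whose maximal ideal is an ideal of $k[[t]]$. So conditions (1) and (2) of the Main Theorem hold. If $x$ is a parameter and $xz\in\fn$, then $z\in\fn$ and $xz=0$, so (3) holds. Thus $\ell(\fq^*/\fq)=2$ for all $\fq$. But for $\fq=(a)$ we have $\fq^*=\fm$ and $b^2\notin\fq$, so $\fm\fq^*\not\subseteq\fq$.

The ring $k[[a,b]]/(b^2,a^2b)$ satisfies (1) and (2) but not (3).
\end{example}

\begin{example}\label{ex3}
Let $T$ be the ring of Example \ref{ex1} with $d=3$ and $j=2$. By Lech's theorem \cite{L86}, a complete local ring of positive depth that contains a field is the completion of a local domain. So $T=\widehat R$ for a local domain $(R,\fm)$. The ring $R$ is $F$-injective and regular on the punctured spectrum, because $T$ is.

Any nonzero $c\in\fm$ is a nonzerodivisor on $T$ and satisfies $c\overline T\subseteq T$. It follows that $\fq^*=(\fq T)^*\cap R$ for every parameter ideal $\fq$. Thus $R$ satisfies conditions (1)--(3), yet $\ell(\fq^*/\fq)$ takes the values $2$ and $3$. So the tight closure statement of the Main Theorem, and the theorem of \cite{Q17}, both fail for general Noetherian local domains.
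\end{example}

\section{Open Questions}
The Main Theorem holds in mixed characteristic, but we have not proved a mixed characteristic version of the Corollary. In equal characteristic the constancy comes from $F$-injectivity or from the Du Bois condition (Remark \ref{dubois}). A natural substitute is perfectoid purity in the sense of \cite{BMP24}.

\begin{question}
Let $R$ be a complete perfectoid pure local domain of mixed characteristic, and let $B$ be a perfectoid big Cohen-Macaulay $R^+$-algebra. Suppose that $\ell(\fq^B/\fq)$ is bounded. Must it be constant?
\end{question}

By Corollary \ref{equi}, this asks whether $R$ is Buchsbaum and $0^B$ lies in the image of $H^d(\fm;R)$. Example \ref{ex3} suggests a second question.

\begin{question}
Let $R$ be an arbitrary reduced Noetherian local ring of characteristic $p>0$ in which $\ell(\fq^*/\fq)$ is constant. Is $\fm\fq^*\subseteq\fq$ for every parameter ideal $\fq$?
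\end{question}

\begin{thebibliography}{99}

\bibitem{A18} Y. Andr\'e, \emph{La conjecture du facteur direct}, Publ. Math. IH\'ES {\bf 127} (2018), 71--93.

\bibitem{BMP24} B. Bhatt, L. Ma, Z. Patakfalvi, K. Schwede, K. Tucker, J. Waldron and J. Witaszek, \emph{Perfectoid pure singularities}, arXiv:2409.17965.

\bibitem{BMS18} B. Bhatt, L. Ma and K. Schwede, \emph{The dualizing complex of $F$-injective and Du Bois singularities}, Math. Z. {\bf 288} (2018), 1143--1155.

\bibitem{BH98} W. Bruns and J. Herzog, \emph{Cohen-Macaulay rings}, revised edition, Cambridge University Press, 1998.

\bibitem{CHL99} N.T. Cuong, N.T. Hoa and N.T.H. Loan, \emph{On certain length functions associated to a system of parameters in local rings}, Vietnam J. Math. {\bf 27} (1999), 259--272.

\bibitem{CN03} N.T. Cuong and L.T. Nhan, \emph{Pseudo Cohen-Macaulay and pseudo generalized Cohen-Macaulay modules}, J. Algebra {\bf 267} (2003), 156--177.

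\bibitem{GMMQS26} K. Goel, K. Maddox, L.E. Miller, P.H. Quy and A. Simpson, \emph{A Buchsbaum theory for Frobenius closure}, arXiv:2602.03947.

\bibitem{GN02} S. Goto and Y. Nakamura, \emph{The bound of the difference between parameter ideals and their tight closures}, Tokyo J. Math. {\bf 25} (2002), 41--48.

\bibitem{Ho94} M. Hochster, \emph{Solid closure}, Contemp. Math. {\bf 159} (1994), 103--172.

\bibitem{HH90} M. Hochster and C. Huneke, \emph{Tight closure, invariant theory, and the Brian\c{c}on-Skoda theorem}, J. Amer. Math. Soc. {\bf 3} (1990), 31--116.

\bibitem{HH92} M. Hochster and C. Huneke, \emph{Infinite integral extensions and big Cohen-Macaulay algebras}, Ann. of Math. {\bf 135} (1992), 53--89.

\bibitem{K02} T. Kawasaki, \emph{On arithmetic Macaulayfication of Noetherian rings}, Trans. Amer. Math. Soc. {\bf 354} (2002), 123--149.

\bibitem{L86} C. Lech, \emph{A method for constructing bad Noetherian local rings}, Lecture Notes in Math. {\bf 1183}, Springer, 1986, 241--247.

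\bibitem{MQ22} L. Ma and P.H. Quy, \emph{A Buchsbaum theory for tight closure}, Trans. Amer. Math. Soc. {\bf 375} (2022); arXiv:2108.02615.

\bibitem{Mi93} C. Miyazaki, \emph{Spectral sequence theory of graded modules and its application to the Buchsbaum property and Segre products}, J. Pure Appl. Algebra {\bf 85} (1993), 143--161.

\bibitem{Q17} P.H. Quy, \emph{Tight closure of parameter ideals in local rings $F$-rational on the punctured spectrum}, arXiv:1704.00500.

\bibitem{QS17} P.H. Quy and K. Shimomoto, \emph{$F$-injectivity and Frobenius closure of ideals in Noetherian rings of characteristic $p>0$}, Adv. Math. {\bf 313} (2017), 127--166.

\bibitem{Si98} A.K. Singh, \emph{Tight closure in non-equidimensional rings}, arXiv:math/0209236.

\bibitem{Tr86} N.V. Trung, \emph{Toward a theory of generalized Cohen-Macaulay modules}, Nagoya Math. J. {\bf 102} (1986), 1--49.

\end{thebibliography}
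\end{document}
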